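\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\oS}{\overline{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}

\title[A normal form for jumping parabolic connections]
{A normal form for jumping parabolic connections and Hilbert schemes of points on conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D20; Secondary 14C05, 34M55.}
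\keywords{Parabolic connection, parabolic Higgs bundle, apparent singularity, Hilbert scheme.}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Komyo and Saito which embed moduli spaces of rank $2$ parabolic Higgs bundles and connections on $\bP^1$ into Hilbert schemes of points and, for five poles, into their blowing-ups. Both cases follow from one polynomial normal form, which stays regular where the bundle type jumps. The embeddings are open immersions. One blowing-up suffices for Higgs bundles, and two suffice for connections.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the description, due to Komyo and Saito \cite{KS}, of moduli spaces of rank $2$ parabolic connections and Higgs bundles on $\bP^1$ by \emph{apparent singularities} and \emph{dual parameters}. These coordinates appear in Okamoto's work on Garnier systems \cite{Ok} and in Sklyanin's separation of variables \cite{Sk}. Arinkin--Lysenko \cite{AL} and Oblezin \cite{Ob} used them to study the moduli spaces, for whose general construction see \cite{IIS}, and Szab\'o \cite{Sz} related multiple apparent singularities to a Hilbert scheme. The coordinates break down when an apparent singularity meets a pole, when two of them collide, and when the splitting type of the bundle jumps. Komyo and Saito treated the first two degenerations for any number $n$ of poles, and the third for $n=5$.

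Let $D=t_1+\dots+t_n$ be a reduced divisor on $\bP^1$, with $n\ge4$. We write $\lambda=0$ for Higgs fields and $\lambda=1$ for connections. Let $\hM_\lambda$ be the moduli space of such objects on rank $2$ bundles $E$ of degree $-1$, with simple poles on $D$, fixed generic residual eigenvalues and a cyclic vector $\sigma\in H^0(E)$. Let $M^0_\lambda$ be the open part where $E\cong\cO\oplus\cO(-1)$. Let $S_\lambda$ be the surface obtained from the total space of $\Omega^1_{\bP^1}(D)$ by blowing up the eigenvalues and removing the strict transforms of the fibers over $D$. In the notation of \cite{KS},
\[
\hM_0=\hM_H,\qquad \hM_1=\hM,\qquad S_0=\cK'_n,\qquad S_1=\widetilde{\cK}'_n .
\]
A finite subscheme of $S_\lambda$ is \emph{transverse} if the projection embeds it in $\bP^1$.

\begin{Thm}\label{thm:open}
The apparent singularities and dual parameters define an isomorphism $\phi$ from $M^0_\lambda$ onto the open set of transverse subschemes in $\Hilb^{n-3}(S_\lambda)$. The universal family is given by \eqref{eq:normal}.
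\end{Thm}

For $n=5$ the complement of $M^0_\lambda$ in $\hM_\lambda$ is the \emph{jumping locus} $\Delta$, on which $E\cong\cO(1)\oplus\cO(-2)$.

\begin{Thm}\label{thm:higgs}
Let $n=5$. Blow up $\Hilb^2(S_0)$ along the closure of the locus of pairs $\{(q,p),(q,-p)\}$. Then $\phi$ extends to an open immersion of $\hM_0$ into this blowing-up. The universal family on $\hM_0$ is given by \eqref{eq:normal} and \eqref{eq:jump}.
\end{Thm}

For connections one has to add the section at infinity $C_\infty$ to the surface.

\begin{Thm}\label{thm:conn}
Let $n=5$. Then $\phi$ extends to a morphism $\hM_1\to\Hilb^2(S_1\cup C_\infty)$. After two blowing-ups of the target, along a curve and then along a surface, it lifts to an open immersion. In particular the lift is injective, and $\hM_1$ is biregular to its image. The universal family on $\hM_1$ is given by \eqref{eq:normal} and \eqref{eq:jump}.
\end{Thm}

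Theorem \ref{thm:open} contains \cite[Theorems 1.1 and 1.3]{KS}, and Theorems \ref{thm:higgs} and \ref{thm:conn} contain \cite[Theorems 1.2 and 1.4]{KS}. One point in the last statement needs care. As a subset of the blown-up Hirzebruch surface, $S_1\cup C_\infty$ is not locally closed at the five points of $C_\infty$ over $D$, and \cite{KS} does not specify its structure there. We regard it as a projective conic bundle with nodes at these points; elsewhere the structure is the usual one. Remark \ref{rem:nodes} shows that $\phi$ would not extend if we used the blown-up Hirzebruch surface instead.

The proof in \cite{KS} takes limits of interpolation formulas and builds a jumping family by lower and upper modifications. For connections it then solves an ansatz with eleven parameters and computes limits through four blowing-ups of the Hilbert scheme. We use instead a frame in which $\sigma$ and its covariant derivative have linear entries. In this frame a neighborhood of $\Delta$ is given by one divisibility condition \eqref{eq:W}, and $\phi$ by one formula \eqref{eq:key}, for both values of $\lambda$. No result of \cite{KS} is used.

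Several ingredients are classical. The normal form of Section \ref{sec:open} is that of Mumford \cite{Mu} and Beauville \cite{Be}, adapted to connections, and a version of it appears in \cite{KS}. The description of transverse subschemes by polynomials goes back to Atiyah and Hitchin \cite{AH}; see also \cite{LD}. Treating both cases as $\lambda$-connections is Deligne's idea, used in this setting by Arinkin \cite{Ar}. Our frame comes from a Birkhoff factorization, and blowing up the image of a divisor until it becomes a divisor is Zariski's procedure \cite[Lemma 2.45]{KM}. Among later works, Diarra and Loray \cite{DL} describe an open set of the moduli space in the irregular case. In genus at least two, Dinh, Figiel and Teschner \cite{DFT} construct jumping families, and Choi and Xu \cite{CX} give a general theory of separated variables for $\lambda$-connections.

Section \ref{sec:prelim} fixes notation and defines $\phi$. Theorem \ref{thm:open} is proved in Section \ref{sec:open}. The jumping family is constructed in Section \ref{sec:jump}, and Theorems \ref{thm:higgs} and \ref{thm:conn} are deduced in Section \ref{sec:global}.

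\section{Preliminaries}\label{sec:prelim}

\subsection{Connections and Higgs bundles with a cyclic vector}

Put $L=\Omega^1_{\bP^1}(D)$. Fix $\nu_1,\dots,\nu_n\in\bC$ with $\sum\pm\nu_i\notin\bZ$ for all choices of signs. Set $\nu_i^\pm=\pm\nu_i$, except that $\nu_n^-=\lambda-\nu_n$.

\begin{Def}
A \emph{triple} $(E,\nabla,\sigma)$ consists of a rank $2$ bundle $E$ of degree $-1$ on $\bP^1$, a nonzero section $\sigma$, and a $\bC$-linear map $\nabla\colon E\to E\otimes L$ satisfying $\nabla(gs)=g\nabla s+\lambda s\otimes dg$, whose residue at $t_i$ has characteristic polynomial $(y-\nu_i^+)(y-\nu_i^-)$. In a family of triples, $\sigma$ is required to be nonzero on each fiber.
\end{Def}

The section $\sigma\wedge\nabla\sigma$ of $\det E\otimes L\cong\cO(n-3)$ is nonzero. Otherwise $\sigma$ would span an invariant line subbundle, whose residues $\nu_i^\pm$ would have an integral sum. The $n-3$ zeros of $\sigma\wedge\nabla\sigma$ are the \emph{apparent singularities}. If $E\cong\cO(j)\oplus\cO(-j-1)$ with $j\ge0$, then $\sigma$ has $j$ zeros and each of them counts at least twice, so $2j\le n-3$.

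An automorphism of a family of triples fixes $\sigma$ and $\nabla\sigma$, so it is trivial. Hence isomorphism classes of families form a Zariski sheaf $\hM_\lambda$. In the cases we need, we shall cover it by open subfunctors that are schemes.

In \cite{KS} one retains only the line $\bC\sigma$, and one adds a horizontal isomorphism $\det E\cong\cO(-1)$. This gives the same coarse moduli space. Indeed, the residues determine the operator induced on $\det E$, so the isomorphism exists and is unique up to a scalar, and scalars are absorbed by automorphisms of $E$. On $M^0_\lambda$ the line $\bC\sigma=H^0(E)$ is no extra datum.

Choose any point $\infty\notin D$ and a coordinate $z$ on its complement $\bA^1$. As $\infty$ varies, the charts constructed below will cover the moduli space. Put
\[
f=\prod_{i=1}^n(z-t_i),\qquad \tau=\frac{\lambda f}{z-t_n},\qquad P(y)=y^2-\tau y+\delta,
\]
where $\delta$ is the polynomial of degree $<n$ with $\delta(t_i)=\nu_i^+\nu_i^-f'(t_i)^2$. Write $\nabla s=\theta s\otimes dz/f$. In a frame $(e_1,e_2)$ we have $\theta=\lambda f\partial_z+A$, and the conditions on the residues are
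\begin{equation}\label{eq:res}
\tr A\equiv\tau,\qquad \det A\equiv\delta\pmod f .
\end{equation}
Regularity at $\infty$ means that the entries of $A$ are $O(z^{n-2})$ in a frame at $\infty$.

Suppose that $(e_1,e_2)$ is a frame over $\bA^1$ and that $z^{-1}e_1\wedge e_2$ generates $\det E$ at $\infty$. Regularity gives $\tr A-\lambda f/z=O(z^{n-2})$. So $\tr A-\tau$ is a multiple of $f$ of degree at most $n-2$, that is, $\tr A=\tau$. This applies to all the frames over $\bA^1$ in Sections \ref{sec:open} and \ref{sec:jump}.

\subsection{The blown-up Hirzebruch surface as a conic bundle}

Let $y$ be the fiber coordinate on $L$ given by $dz/f$. The points with residues $\nu_i^\pm$ are cut out by the ideal $(f,P(y))$; if $\nu_i^+=\nu_i^-$, they form a double point on the fiber. Blowing up this ideal and removing the strict transform of $f=0$, we find that over $\bA^1$
\[
S_\lambda=\{(z,y,v)\in\bA^3\mid P(y)=fv\}.
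\]
Its closure in $\bA^1\times\bP^2$ is
\begin{equation}\label{eq:conic}
\oS_\lambda=\{(z,[x:y:v])\mid y^2-\tau xy+\delta x^2=fxv\}.
\end{equation}
Another choice of $\infty$ multiplies $y$ and $f$ by units. It changes $P$, up to a unit, by $f$ times a linear polynomial in $y$. Thus it changes $(x,y,v)$ linearly, and the pieces \eqref{eq:conic} glue to a projective surface $\oS_\lambda$.

The map $[x:y]\mapsto[fx^2:fxy:y^2-\tau xy+\delta x^2]$ exhibits $\oS_\lambda$ as the blown-up Hirzebruch surface with the strict transform of each fiber over $D$ contracted to a node. The complement of $S_\lambda$ is the section $x=y=0$, which is the image of $C_\infty$. Hence $\oS_\lambda=S_\lambda\cup C_\infty$. This is the surface in Theorem \ref{thm:conn}.

\subsection{The subscheme of apparent singularities and dual parameters}

For a family in $M^0_\lambda$ the section $\sigma$ vanishes nowhere. Complete it to a local frame $(\sigma,\rho)$, in which $A=\left(\begin{smallmatrix}a&b\\c&*\end{smallmatrix}\right)$. The apparent singularities are the zeros of $c$, and the \emph{dual parameters} are the values of $a$ at these zeros. By \eqref{eq:res}, the function $\det(y-A)/f$ is regular on $S_\lambda$. Define
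\[
Z=\{\,c=0,\ y=a,\ \det(y-A)/f=0\,\}\subset S_\lambda .
\]

This subscheme is independent of the choices. A change of coordinate multiplies $y-A$ and $f$ by units. A change of $\rho$ conjugates $A$ by a triangular matrix $G$ with first column $(1,0)^T$ and adds $\lambda fG^{-1}G'$, whose first column is zero. It therefore preserves the ideal $(y-a,c)$ and changes $\det(y-A)$ by an element of $f\cdot(y-a,c)$.

If $\tr A=\tau$, then $\det(y-A)=P(y)-P(a)-bc$. In this case \eqref{eq:res} says that $P(a)+bc=fk$ for some function $k$, and
\begin{equation}\label{eq:Z}
Z=\{\,c=0,\ y=a,\ v=k\,\}.
\end{equation}
We put $\phi(E,\nabla,\sigma)=Z$.

\section{Geometric description of $M^0_\lambda$ for $n\ge4$}\label{sec:open}

Put $N=n-3$. Let $V$ be the affine scheme of polynomials $(c,a,k)$ in $z$ such that
\[
c\text{ is monic of degree }N,\qquad \deg a<N,\qquad \deg k<N,\qquad c\mid fk-P(a).
\]
Give $\cO\oplus\cO(-1)$ the frames $(\sigma,\rho)$ over $\bA^1$ and $(\sigma,z^{-1}\rho)$ at $\infty$. Over $V$, define an operator in the first frame by
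\begin{equation}\label{eq:normal}
\theta=\lambda f\partial_z+\begin{pmatrix}a&b\\c&\tau-a\end{pmatrix},
\qquad b=\frac{fk-P(a)}{c}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Consider a family in $M^0_\lambda$ over a ring $R$ for which $\infty$ is not an apparent singularity. Locally on the base, $E=\cO\sigma\oplus\cO(-1)$. With $\rho$ as above, the matrix of $\theta$ has the shape in \eqref{eq:normal}. Regularity at $\infty$ is equivalent to
\[
\deg a\le n-2,\qquad \deg b\le n-1,\qquad \deg c\le N,
\]
and the coefficient of $z^N$ in $c$ is a unit.

The remaining freedom is $\rho\mapsto r\rho+\ell\sigma$ with $r\in R^\times$ and $\deg\ell\le1$. It replaces $(a,c)$ by $(a-\ell c/r,\,c/r)$. So exactly one choice makes $c$ monic and $\deg a<N$. Then $\deg P(a)\le2n-5$, and in the relation $P(a)+bc=fk$ the bound $\deg b\le n-1$ is equivalent to $\deg k<N$. Hence $V$, with the family \eqref{eq:normal}, represents this open part of $M^0_\lambda$.

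On the other side, a family of transverse subschemes of length $N$ lying over $\bA^1$ has coordinate ring $R[z]/(c)$ for a unique monic $c$ of degree $N$. On it, $y$ and $v$ are given by unique polynomials $a$ and $k$ of degree $<N$. The family lies in $S_\lambda$ exactly when $c\mid fk-P(a)$. So $V$ also represents this open part of the Hilbert scheme, and by \eqref{eq:Z} the map $\phi$ is the identity of $V$.

These two open parts are preimages of each other under $\phi$. As $\infty$ varies, they cover $M^0_\lambda$ and the transverse locus.
\end{proof}

\section{The jumping family for $n=5$}\label{sec:jump}

From now on $n=5$. Take coordinates $(q,\eps,m_0,m_1,h_0,h_1)$ on $\bA^6$ and put
\[
u=z-q,\qquad m=m_0+m_1u,\qquad h=h_0+h_1u,\qquad c=u^2-\eps m .
\]
Let $W\subset\bA^6$ be the closed subscheme on which $c$ divides the right side of
\begin{equation}\label{eq:W}
gc=m-\tau u+\eps\delta-(\lambda+\eps h)f ,
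\end{equation}
and let $g$ be the quotient. Put $\beta=fh-\delta-gm$. Then $\deg g\le4$ and $\deg\beta\le6$, and \eqref{eq:W} is equivalent to
\begin{equation}\label{eq:W2}
u^2g+\eps\beta=m-\tau u-\lambda f .
\end{equation}

At $\eps=0$, the two equations of $W$ say that $m$ is the remainder of $\tau u+\lambda f$ modulo $u^2$. Their Jacobian matrix with respect to $(m_0,m_1)$ is the identity there. Hence \emph{$W$ is smooth along $\eps=0$, with local coordinates $(q,\eps,h_0,h_1)$, and the divisor $\eps=0$ is $\bA^3$.}

Let $E$ be the bundle on $W\times\bP^1$ with frames $(e_1,e_2)$ over $\bA^1$ and $(\sigma,u^{-2}e_2)$ over $\bP^1\setminus\{q\}$. Here $\sigma$, and the operator $\theta$ in the first frame, are defined by
\begin{equation}\label{eq:jump}
\sigma=ue_1+\eps e_2,\qquad
\theta=\lambda f\partial_z+A,\qquad
A=\begin{pmatrix}\tau+ug&\beta\\1+\eps g&-ug\end{pmatrix}.
\end{equation}

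\begin{Prop}\label{prop:jump}
Formula \eqref{eq:jump} defines a family of triples, and it identifies $W$ with an open subfunctor of $\hM_\lambda$. The jumping locus in $W$ is $\eps=0$. Every point of $\Delta$ with $\sigma(\infty)\ne0$ lies in $W$.
\end{Prop}

\begin{proof}
\textbf{Step 1: the family.} Using only \eqref{eq:W2} and \eqref{eq:jump}, we find
\begin{equation}\label{eq:ident}
\theta\sigma=me_1+ue_2,\qquad \det A=\lambda fg-\beta-gm ,
\end{equation}
and the matrix of $\theta$ in the frame $(\sigma,u^{-2}e_2)$ is
\begin{equation}\label{eq:infty}
\begin{pmatrix}m/u&\beta/u^3\\ cu&\tau-(\lambda f+m)/u\end{pmatrix}.
\end{equation}
The definition of $\beta$ now gives \eqref{eq:res}. The entries of \eqref{eq:infty} are $O(z^3)$ because $\deg\beta\le6$. The bundle $E$ has degree $-1$, so we have a family of triples. For $\eps\ne0$ the section $\sigma$ has no zero, so $E\cong\cO\oplus\cO(-1)$. For $\eps=0$ the frames show that $E\cong\cO(1)\oplus\cO(-2)$.

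\textbf{Step 2: the open subfunctor.} Take any family of triples for which $\infty$ is not an apparent singularity. Then $(\sigma,z^{-3}\theta\sigma)$ is a frame of $E$ at $\infty$. Let $E'$ be the bundle of degree $0$ which equals $E$ over $\bA^1$ and has the frame $(z^{-1}\sigma,z^{-1}\theta\sigma)$ at $\infty$. Let $\cU\subset\hM_\lambda$ be the open subfunctor where, in addition, $E'$ is trivial on each fiber. The family over $W$ lies in $\cU$, because \eqref{eq:jump} and \eqref{eq:ident} show that $(e_1,e_2)$ is a global frame of $E'$.

A point of $\Delta$ with $\sigma(\infty)\neq0$ also lies in $\cU$. Indeed, write $\sigma=ue_1$, where $q$ is the zero of $\sigma$. The divisor of apparent singularities is $2q$, so $(e_1,\theta e_1)$ is a frame over $\bA^1$. Put $e_2=\theta e_1+\lambda u^{-1}(f-f(q))e_1$. Then $\theta\sigma=\lambda f(q)e_1+ue_2$, and so $(e_1,e_2)$ is a global frame of $E'$.

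\textbf{Step 3: the normal form.} Consider a family in $\cU$ over a ring $R$. By cohomology and base change, each basis of $E'|_\infty$ extends uniquely to a global frame of $E'$. In such a frame $\sigma$ and $\theta\sigma$ have entries of degree at most $1$, and we can prescribe their leading coefficients. So there are frames with
\[
\sigma=u_1e_1+\eps e_2,\qquad \theta\sigma=me_1+ue_2,
\]
where $u_1,u$ are monic of degree $1$, $\eps\in R$ and $\deg m\le1$. They are unique up to $e_2\mapsto e_2+\kappa e_1$ with $\kappa\in R$.

Let $A$ be the matrix of $\theta$ in such a frame, and divide: $A_{22}=r-u_1g$ with $r\in R$. The second entry of $\theta\sigma$ gives $u=u_1(A_{21}-\eps g)+\eps r$. Hence
\[
A_{21}=1+\eps g,\qquad u=u_1+\eps r .
\]
The substitution $e_2\mapsto e_2+\kappa e_1$ replaces $u_1$ by $u_1-\eps\kappa$, and $A_{22}$ by
\[
A_{22}+\kappa A_{21}=(r+\kappa)-(u_1-\eps\kappa)g .
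\]
So exactly one of our frames has $r=0$. In this frame $u_1=u$, and since $\tr A=\tau$ we have \eqref{eq:jump} with $\beta:=A_{12}$. The first entry of $\theta\sigma$ gives \eqref{eq:W2}. Thus \eqref{eq:ident} and \eqref{eq:infty} hold.

The first column of \eqref{eq:infty} shows that $(\sigma,u^{-2}e_2)$ is a frame of $E$ at $\infty$. Regularity gives $\deg\beta\le6$, and then \eqref{eq:W2} gives $\deg g\le4$. By \eqref{eq:res} and \eqref{eq:ident}, we have $\beta=fh-\delta-gm$ for a unique polynomial $h$, and necessarily $\deg h\le1$. Therefore the family is induced by a unique $R$-point of $W$, and $\cU\cong W$.
\end{proof}

The charts $V$ and $W$, for varying $\infty$, cover $\hM_\lambda$. Since triples have no automorphisms, the families \eqref{eq:normal} and \eqref{eq:jump} glue uniquely to the universal family. Any two points of $\Delta$ lie in a common chart $W$, and $\Delta\cap W\cong\bA^3$. In particular $\Delta$ is an irreducible smooth divisor.

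\section{Geometric description of $\hM_\lambda$ for $n=5$}\label{sec:global}

Put $H=\Hilb^2(S_0)$ if $\lambda=0$, and $H=\Hilb^2(\oS_1)$ if $\lambda=1$.

\subsection{The map along the jumping locus}

On the part $\eps\ne0$ of $W$, take $\rho=-e_1/\eps$. In the frame $(\sigma,\rho)$ the operator \eqref{eq:jump} has the shape \eqref{eq:normal}, with the same $c$ and with
\[
a=u/\eps,\qquad b=-(1+\eps g)/\eps^2 .
\]
By \eqref{eq:W}, $P(a)+bc=(\lambda/\eps+h)f$. So \eqref{eq:Z} becomes
\begin{equation}\label{eq:key}
Z=\bigl\{\,u^2=\eps m,\quad [x:y:v]=[\eps:u:\lambda+\eps h]\,\bigr\}.
\end{equation}

\begin{Lem}\label{lem:coord}
The map $\phi$ extends to a morphism $\hM_\lambda\to H$, and $\phi(\Delta)$ is disjoint from $\phi(M^0_\lambda)$. The scheme $H$ is smooth along $\phi(\Delta\cap W)$, with local coordinates $\xi_0,\dots,\xi_3$ such that
\begin{equation}\label{eq:mono}
\phi^*(\xi_0,\xi_1,\xi_2,\xi_3)=(w_0,\ w_1,\ w_0^{\lambda}w_2,\ w_0^{\lambda+1}w_3).
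\end{equation}
Here $w_0$ is $\eps$ times a unit, and $(w_1,w_2,w_3)\equiv(q,h_0,h_1)\pmod\eps$.
\end{Lem}

\begin{proof}
We work in the affine chart of $\oS_\lambda$ with coordinates $(z,Y,X)$, where $(Y,X)=(y/x,v/x)$ if $\lambda=0$ and $(Y,X)=(y/v,x/v)$ if $\lambda=1$. Let $U\subset H$ be the open set of subschemes $Z$ of this chart for which $1,Y$ is a basis of $\cO_Z$. Such a $Z$ lies on a unique line
\[
z=\alpha_0+\alpha_1Y,\qquad X=\gamma_0+\gamma_1Y,
\]
and the four coefficients are regular functions on $U$.

\emph{The case $\lambda=0$.} Here $\tau=0$, so \eqref{eq:W2} gives $m=\eps(\mu_0+\mu_1u)$, where $\mu_0+\mu_1u$ is the remainder of $\beta$ modulo $u^2$. Then \eqref{eq:key} reads
\[
Y^2=\mu_0+\eps\mu_1Y,\qquad z=q+\eps Y,\qquad X=h_0+\eps h_1Y .
\]
This is a flat family of length $2$, also at $\eps=0$. We obtain \eqref{eq:mono} with $(\xi_0,\dots,\xi_3)=(\alpha_1,\alpha_0,\gamma_0,\gamma_1)$.

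\emph{The case $\lambda=1$.} Near $\eps=0$, the element $1+\eps h$ is invertible modulo $c$. So \eqref{eq:key} reads
\[
u^2=\eps m,\qquad Y=\frac{u}{1+\eps h},\qquad X=\frac{\eps}{1+\eps h},
\]
which is again a flat family of length $2$. On it we have
\[
(1+\eps h_0)X=\eps-\eps^2h_1Y,\qquad
u=(1+\eps h_0)Y+\frac{\eps^2h_1m}{1+\eps h}.
\]
Hence
\[
\gamma_0=\frac{\eps}{1+\eps h_0},\qquad \gamma_1=\frac{-\eps^2h_1}{1+\eps h_0},\qquad
(\alpha_0,\alpha_1)\equiv(q,\,1+\eps h_0)\pmod{\eps^2}.
\]
We obtain \eqref{eq:mono} with $(\xi_0,\dots,\xi_3)=(\gamma_0,\alpha_0,\alpha_1-1,-\gamma_1)$.

In both cases $\eps$ is not a zero divisor on $W$. Therefore the extended family lies in $\oS_\lambda$, and the extensions for different choices of $\infty$ agree. At $\eps=0$ we get the subscheme
\begin{equation}\label{eq:limit}
\begin{cases}
z=q,\quad X=h_0,\quad Y^2=f(q)h_0-\delta(q)&(\lambda=0),\\
z=q+Y,\quad X=0,\quad Y^2=0&(\lambda=1).
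\end{cases}
\end{equation}
It belongs to $U$. It lies in a fiber in the first case and meets $C_\infty$ in the second, so it does not belong to $\phi(M^0_\lambda)$.

It remains to see that the $\xi_j$ are local coordinates. By \eqref{eq:conic}, the subscheme \eqref{eq:limit} is the whole intersection of its line with the surface. So the corresponding fiber of $(\xi_j)\colon U\to\bA^4$ is a single reduced point, and the $\xi_j$ span the cotangent space of $H$ there. On the other hand, $H$ has dimension at least $4$ at this point, because $W$ has dimension $4$ along $\Delta$ and $\phi$ is injective off $\Delta$. Thus $H$ is smooth there, with coordinates $\xi_j$.
\end{proof}

\subsection{The blowing-ups}

\begin{proof}[Proof of Theorems \ref{thm:higgs} and \ref{thm:conn}]
The functions $w_0,\dots,w_3$ are local coordinates on $W$ along $\Delta$. By Lemma \ref{lem:coord}, the map $\phi$ has the form
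\begin{equation}\label{eq:exp}
\xi_0=w_0,\qquad \xi_j=w_0^{d_j}w_j\quad(j=1,2,3),
\end{equation}
with $(d_1,d_2,d_3)=(0,\lambda,\lambda+1)$.

Let $\Gamma$ be the closure of the image of $\Delta$, with its reduced structure. Near a point of the image, $\Gamma$ is contained in the smooth subvariety
\[
\xi_0=0,\qquad \xi_j=0\quad\text{for all $j$ with }d_j>0 .
\]
By \eqref{eq:exp} the two have the same dimension, so they coincide there. Moreover $\Gamma$ misses the image of $M^0_\lambda$, which is open and disjoint from the image of $\Delta$. Hence the ideal of $\Gamma$ pulls back to the ideal $(w_0)$ of $\Delta$, and the map lifts to the blowing-up along $\Gamma$.

In the standard chart of this blowing-up, each $\xi_j$ with $d_j>0$ is replaced by $\xi_j/\xi_0$. So the lift again has the form \eqref{eq:exp}, with every positive $d_j$ lowered by one. After $\lambda+1$ such steps all $d_j$ vanish. The resulting map $\tilde\phi$ is then given by $\xi_j=w_j$, so it is \'etale along $\Delta$.

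It is injective on $\Delta$, since any two points of $\Delta$ lie in one chart $W$ and are distinguished there by $(w_1,w_2,w_3)=(q,h_0,h_1)$. It is an open immersion on $M^0_\lambda$ by Theorem \ref{thm:open}, and the images of $M^0_\lambda$ and $\Delta$ are disjoint. Thus $\tilde\phi$ is \'etale and injective. An injective \'etale morphism of schemes of finite type over $\bC$ is an open immersion \cite[17.9.1]{EGA}.

Finally we identify the centers. For $\lambda=0$, formula \eqref{eq:limit} shows that the only center is the closure of the locus of pairs $\{(q,p),(q,-p)\}$. The pair attached to a point of $\Delta$ has $p^2=-\det A(q)$, so it is the fiber of the spectral curve over the zero of $\sigma$, as in \cite{KS}. For $\lambda=1$ the exponents are $(0,1,2)$ and then $(0,0,1)$, so the centers are a curve and a surface. The universal families were obtained at the end of Section \ref{sec:jump}.
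\end{proof}

\begin{Rem}\label{rem:nodes}
Let $\lambda=1$. By \eqref{eq:limit}, the subscheme $Z$ meets a node of $\oS_1$ only when $\sigma$ vanishes at some $t_i$. Away from this locus of codimension two, one may equally work on the blown-up Hirzebruch surface. At its points one may not, for the following reason.

Fix $h_0,h_1$, and approach such a point along the analytic arc $q=t_i+s\eps$, where $s\in\bC$. By \eqref{eq:key}, the dual parameters are the roots of $y^2-m_1y-m_0/\eps$. By \eqref{eq:W2}, $m_0=f(q)+\eps\beta(q)$. So the roots have finite limits as $\eps\to0$, and the product of the limits is $-sf'(t_i)-\beta(t_i)$, where $\beta$ is taken at the limit point. This depends on $s$. Hence $\phi$ has no continuous extension with values in the Hilbert scheme of the blown-up Hirzebruch surface, or of any subset of that surface.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Ar}
D.~Arinkin, \emph{Orthogonality of natural sheaves on moduli stacks of $SL(2)$-bundles with connections on $\bP^1$ minus $4$ points}, Selecta Math. (N.S.) \textbf{7} (2001), 213--239.

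\bibitem{AL}
D.~Arinkin, S.~Lysenko, \emph{On the moduli of $SL(2)$-bundles with connections on $\bP^1\setminus\{x_1,\dots,x_4\}$}, Internat. Math. Res. Notices (1997), no.~19, 983--999.

\bibitem{AH}
M.~Atiyah, N.~Hitchin, \emph{The geometry and dynamics of magnetic monopoles}, Princeton University Press, 1988.

\bibitem{Be}
A.~Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. \textbf{164} (1990), 211--235.

\bibitem{CX}
D.~Choi, S.~Xu, \emph{Geometric separation of variables for Hodge moduli}, arXiv:2612.40665.

\bibitem{DL}
K.~Diarra, F.~Loray, \emph{Normal forms for rank two linear irregular differential equations and moduli spaces}, arXiv:1907.07678.

\bibitem{DFT}
D.~Dinh, T.~Figiel, J.~Teschner, \emph{Stratification of opers with apparent singularities and isomonodromic bubbling}, arXiv:2610.22326.

\bibitem{EGA}
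A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{IIS}
M.~Inaba, K.~Iwasaki, M.-H.~Saito, \emph{Moduli of stable parabolic connections, Riemann--Hilbert correspondence and geometry of Painlev\'e equation of type VI, I}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 987--1089.

\bibitem{KM}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{KS}
A.~Komyo, M.-H.~Saito, \emph{Explicit description of jumping phenomena on moduli spaces of parabolic connections and Hilbert schemes of points on surfaces}, arXiv:1611.00971. All references are to the arXiv text.

\bibitem{LD}
N.~Lora Lamia Donin, \emph{Transverse Hilbert schemes and completely integrable systems}, arXiv:1706.01801.

\bibitem{Mu}
D.~Mumford, \emph{Tata lectures on theta II}, Progr. Math. \textbf{43}, Birkh\"auser, 1984.

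\bibitem{Ob}
S.~Oblezin, \emph{Isomonodromic deformations of $\mathfrak{sl}(2)$ Fuchsian systems on the Riemann sphere}, Mosc. Math. J. \textbf{5} (2005), 415--441.

\bibitem{Ok}
K.~Okamoto, \emph{Isomonodromic deformation and Painlev\'e equations, and the Garnier system}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{33} (1986), 575--618.

\bibitem{Sk}
E.~K.~Sklyanin, \emph{Separation of variables---new trends}, Progr. Theoret. Phys. Suppl. \textbf{118} (1995), 35--60.

\bibitem{Sz}
S.~Szab\'o, \emph{The dimension of the space of Garnier equations with fixed locus of apparent singularities}, arXiv:1102.3858.

\end{thebibliography}

\end{document}
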